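\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A short construction of a torsion-free abelian group with Slaman-Wehner degree spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crittenden and Harrison-Trainor recently found a torsion-free abelian group whose copies are computed by exactly the non-computable sets. We give a short, self-contained proof of their theorem. By amalgamating groups of finite rank, we build a group in which a distinguished basis consists, up to sign, of the elements divisible by no prime. We then code information into differences of basis elements. This realizes the enumeration spectrum of any countable family of sets having $\N$ as a member. It also gives a direct proof that torsion-free abelian groups are Borel complete.
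\end{abstract}

\subsubsection*{Declaration of AI Use}
{\small The proofs and the text of this paper were produced by an AI system.}

\section{Introduction}

A class of countable structures is \emph{Borel complete} if, for every Borel class of countable structures, there is a Borel map from that class into it which preserves both isomorphism and non-isomorphism. The notion is due to Friedman and Stanley \cite{FS}, who proved that graphs are Borel complete and raised the question for torsion-free abelian groups. After partial results of Hjorth \cite{Hjorth} and of Downey and Montalb\'an \cite{DM}, the question received two different solutions.

\begin{theorem}[Paolini-Shelah \cite{PS}, Laskowski-Ulrich \cite{LU1,LU2}]\label{thm:borel}
The class of countable torsion-free abelian groups is Borel complete.
\end{theorem}

Computable structure theory has its own tests of how much a class can encode. Say that a set $X\subseteq\N$ \emph{computes a copy} of a structure if there is an isomorphic structure on $\N$ whose atomic diagram is $X$-computable. Slaman \cite{Slaman} and Wehner \cite{Wehner} found structures for which this holds precisely when $X$ is non-computable. Downey and Goncharov asked for an abelian group with this property; see \cite{CHT} for the history, and Melnikov \cite{Melnikov} for a torsion-free abelian group whose spectrum is the non-low degrees. Crittenden and Harrison-Trainor reworked the Paolini-Shelah proof of Theorem~\ref{thm:borel} and used it to supply an example.

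\begin{theorem}[Crittenden and Harrison-Trainor \cite{CHT}]\label{thm:main}
There is a torsion-free abelian group $G$ such that a set $X$ computes a copy of $G$ if and only if $X$ is non-computable.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:borel} comes out along the way. The proof in \cite{CHT} first builds a structure with equivalence relations on tuples of all lengths, controlled by a closure operator. It converts this structure into a group and analyses cancellation in that group. It then shows, with the help of Zsigmondy's theorem, that the basis is $\Pi_1$-definable from a parameter. Two changes let us omit these steps.

First, we amalgamate the groups themselves. No auxiliary structure on tuples is needed, and the only cancellation argument is the comparison of one coefficient in Lemma~\ref{lem:pure}. Second, we code by making \emph{differences} of basis elements divisible, where \cite{CHT} codes sets by making the basis elements themselves divisible. The basis elements then stay indivisible by every prime, and this property alone defines them up to sign.

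Several ideas are borrowed. The amalgamation step is modelled on that of Laskowski and Ulrich for modules with named submodules (\cite[Section 3]{LU1}, \cite[Section 2]{LU2}). They add the named submodules of the two factors, put each leftover element into a fresh one, and obtain a limit in which every permutation of certain classes of basis elements lifts to an automorphism. They reach torsion-free groups through further reductions. We perform the step effectively and inside a torsion-free group from the start. The use of infinite divisibility to mark linear combinations, and the use of two equivalence relations for Theorem~\ref{thm:borel}, follow Paolini and Shelah \cite{PS}. The plan of combining a $\Pi_1$ basis with a padded form of Wehner's family belongs to Crittenden and Harrison-Trainor, and Lemma~\ref{lem:family} is their diagonalization, restated without reference to groups.

Section~\ref{sec:base} constructs the base group. Section~\ref{sec:graphs} recalls how graphs are coded by equivalence relations, and Section~\ref{sec:borel} codes equivalence relations into groups and proves Theorem~\ref{thm:borel}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:sw}, and Section~\ref{sec:open} lists two questions. The only result we quote without proof is the Borel completeness of graphs, and it is not used for Theorem~\ref{thm:main}.

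\section{The base group}\label{sec:base}

Let $A=\{x_0,x_1,\ldots\}$ be a set of symbols. For $B\subseteq A$, write $\Z B\subseteq\Q B$ for the free abelian group and the rational vector space with basis $B$. Maps between subsets of $A$ are extended linearly. The \emph{denominators} of an element of $\Q A$ are those of its coefficients, in lowest terms.

Split the primes into two infinite computable sets, and list the first as $r_0<r_1<\cdots$. These primes are reserved for coding. From the second set, computably choose distinct primes $p_f$, for $f\in\Z A$, so that $p_f$ divides no nonzero coefficient of $f$.

\begin{theorem}\label{thm:base}
There are a computable surjection $\ell\colon A\to\N$ and a c.e.\ group $H$ with $\Z A\subseteq H\subseteq\Q A$ such that:
\begin{enumerate}
\item No $r_n$ divides a denominator of an element of $H$.
\item $H\cap\Q x=\Z x$ for every $x\in A$.
\item If $f\in\Z A$ has at least two nonzero coefficients, then $\Z[1/p]f\subseteq H$ for some prime $p$.
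\item For every permutation $\pi$ of $\N$ there is a permutation $\beta$ of $A$ with $\ell\beta=\pi\ell$ and $\beta(H)=H$.
\end{enumerate}
\end{theorem}

We call $\ell(x)$ the \emph{label} of $x$. Each stage of the construction prepares one step of a possible back-and-forth argument for (4), by extending the inverse of an earlier map. This glues a copy of an earlier group onto the current one. To secure (3), every integer vector lying in neither of the two pieces is then made infinitely divisible by its own prime.

\medskip
\noindent\textit{Construction.}
Fix a computable list $(t_s,\alpha_s)_{s\geq1}$ of all pairs consisting of a number and a finitely supported function $A\to\N$, arranged so that $t_s<s$. We define finite sets $C_s\subseteq A_s\subseteq A$, injections $\varphi_s$ with range $C_s$, and groups $H_s$. Start with
\[ A_0=\{x_0\},\qquad \ell(x_0)=0,\qquad \varphi_0=C_0=\varnothing,\qquad H_0=\Z x_0. \]

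At stage $s\geq1$, let $t=t_s$. Define an injection $\varphi_s$ with domain $A_t$ as follows. On $C_t$ it is $\varphi_t^{-1}$. Each remaining $x\in A_t$, in turn, is sent to the first unused element of $A$, and that element receives the label $\alpha_s(x)$. Put
\[ C_s=\varphi_s(A_t),\qquad A_s=A_{s-1}\cup C_s, \]
and note that $A_{s-1}\cap C_s=\dom\varphi_t$. Call $f\in\Z A_s$ \emph{mixed at $s$} if it belongs to neither $\Z A_{s-1}$ nor $\Z C_s$, and put
\[ H_s=H_{s-1}+\varphi_s(H_t)+\sum_{f\text{ mixed at }s}\Z[1/p_f]\,f. \]
Finally let $H=\bigcup_s H_s$.

\medskip
By induction, $\Z A_s\subseteq H_s\subseteq\Q A_s$, and the only primes in denominators of $H_s$ are the $p_f$ with $f$ mixed at a stage $\leq s$. Each $f$ is mixed at no more than one stage. The next lemma says that gluing adds nothing to either piece.

\begin{lemma}\label{lem:pure}
For every $s\geq1$,
\[ \textup{(a)}\ \ H_s\cap\Q A_{s-1}=H_{s-1},\qquad\qquad \textup{(b)}\ \ H_s\cap\Q C_s=\varphi_s(H_{t_s}). \]
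\end{lemma}

\begin{proof}
We use induction on $s$. Write $t=t_s$, $K=\varphi_s(H_t)$ and $D=A_{s-1}\cap C_s=\dom\varphi_t$. We first check that the two pieces agree on their overlap:
\begin{equation}\label{eq:overlap}
H_{s-1}\cap\Q D=K\cap\Q D.
\end{equation}
If $t=0$, then $D$ is empty. Otherwise $D=A_u$, where $u=t_t$. The left side of \eqref{eq:overlap} is then $H_u$, by (a) at earlier stages. Since $\varphi_s$ restricts to $\varphi_t^{-1}\colon C_t\to A_u$, the right side is $\varphi_t^{-1}(H_t\cap\Q C_t)$. This is also $H_u$, by (b) at stage $t$.

The inclusions $\supseteq$ in (a) and (b) are clear. For the others, let $B$ be $A_{s-1}$ or $C_s$, and let $h\in H_s\cap\Q B$. Write
\[ h=g+k+\sum_f c_f f,\qquad g\in H_{s-1},\quad k\in K,\quad c_f\in\Z[1/p_f], \]
where $f$ ranges over finitely many distinct elements mixed at $s$. Each such $f$ has a nonzero coefficient $m$ at some $x\notin B$. The coefficient of $x$ in $h$ is zero, and $p_f$ occurs in no denominator of the terms other than $c_ff$. So $p_f$ does not divide the denominator of $c_fm$. As $p_f\nmid m$, we get $c_f\in\Z$.

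Thus $\sum_f c_ff\in\Z A_s\subseteq H_{s-1}+K$, and we may assume that $h=g+k$. If $B=A_{s-1}$, then $k=h-g\in\Q D$, so $k\in H_{s-1}$ by \eqref{eq:overlap}, and $h\in H_{s-1}$. If $B=C_s$, then $g=h-k\in\Q D$, so $g\in K$ by \eqref{eq:overlap}, and $h\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
The stages with $t_s=0$ add new elements with every label, so $\bigcup_sA_s=A$ and $\ell$ is onto. The construction is effective, so $\ell$ is computable and $H$ is c.e. We have already noted (1). Lemma~\ref{lem:pure} gives $H\cap\Q A_s=H_s$ for all $s$ and, for $s\geq1$,
\begin{equation}\label{eq:transfer}
v\in H\iff\varphi_s(v)\in H\qquad(v\in\Q A_{t_s}).
\end{equation}

Statement (2) holds for $x_0$ because $H\cap\Q A_0=H_0$. An element first appearing at a stage $s\geq1$ is the image under $\varphi_s$ of an element of $A_{t_s}$, so (2) follows by induction from \eqref{eq:transfer}.

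For (3), use induction on the least $s$ with $f\in\Z A_s$. Since $|A_0|=1$, we have $s\geq1$. If $f$ is mixed at $s$, take $p=p_f$. Otherwise $f=\varphi_s(f')$ for some $f'\in\Z A_{t_s}$, and by \eqref{eq:transfer} a prime that works for $f'$ works for $f$.

For (4), let $s_0=0$. Given $s_k$, choose a stage $s_{k+1}$ at which the listed pair $(t,\alpha)$ has $t=s_k$ and has $\alpha=\pi^{(-1)^k}\ell$ on $A_{s_k}$. Write $\psi_k=\varphi_{s_k}$. Then $\psi_{k+1}$ has domain $A_{s_k}$ and extends $\psi_k^{-1}$. Moreover
\[ \ell\psi_{k+1}=\pi^{(-1)^k}\ell\quad\text{on }A_{s_k}. \]
This holds on the range of $\psi_k$ by induction, and elsewhere by the choice of $\alpha$. Let $\beta$ be the union of the chain
\[ \psi_1\subseteq\psi_2^{-1}\subseteq\psi_3\subseteq\psi_4^{-1}\subseteq\cdots. \]
Its domain contains $A_{s_k}$ for even $k$, and its range contains $A_{s_k}$ for odd $k$. The $s_k$ are strictly increasing, so $\beta$ is a permutation of $A$. It satisfies $\ell\beta=\pi\ell$, and $\beta(H)=H$ by \eqref{eq:transfer}.
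\end{proof}

\section{Graphs as pairs of equivalence relations}\label{sec:graphs}

We recall a standard coding, in the form given in \cite[Section 3]{CHT}. Computably identify $\N$ with the set of ordered pairs $(u,v)$ of distinct natural numbers. Given a graph $\Gamma$ on $\N$, let $E_0^\Gamma$ relate two pairs when their first coordinates agree. Let $E_1^\Gamma$ relate each pair to itself, and relate $(u,v)$ to $(v,u)$ when $u$ and $v$ are adjacent.

An isomorphism of graphs induces a permutation of the pairs respecting both relations. Conversely, the vertices of $\Gamma$ correspond to the $E_0^\Gamma$-classes, and two distinct vertices are adjacent exactly when their classes contain $E_1^\Gamma$-related elements.

\section{Borel completeness of torsion-free abelian groups}\label{sec:borel}

\subsection{Building the group}

Fix $H$ and $\ell$ as in Theorem~\ref{thm:base}.

\begin{definition}
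For a sequence $E=(E_n)_{n\in\N}$ of equivalence relations on $\N$, let $G(E)$ be the subgroup of $\Q A$ generated by $H$ and the elements
\[ \frac{x-y}{r_n}\qquad\text{with } n\in\N,\quad x,y\in A,\quad \ell(x)\mathrel{E_n}\ell(y). \]
\end{definition}

If the $E_n$ are uniformly $X$-c.e., then $G(E)$ is an infinite $X$-c.e.\ subgroup of the computable group $\Q A$. Listing it without repetition and pulling back the addition gives an $X$-computable copy with domain $\N$. This procedure is uniform.

Call an element $b$ of an abelian group $G$ \emph{indivisible} if $b\notin pG$ for every prime $p$. Write $b\sim_n c$ if $b-c\in r_nG$ or $b+c\in r_nG$. Both notions are preserved by isomorphisms, and they are all we need to decode $G(E)$.

\begin{lemma}\label{lem:decode}
The indivisible elements of $G=G(E)$ are exactly the elements $\pm x$ with $x\in A$. For $x,y\in A$ and any choice of signs, $\pm x\sim_n\pm y$ if and only if $\ell(x)\mathrel{E_n}\ell(y)$.
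\end{lemma}

\begin{proof}
Let $\sigma_n$ be the linear map from $\Q A$ to the rational vector space with basis $\N/E_n$ that sends $x$ to the class of $\ell(x)$. It kills the generators $(x-y)/r_n$, and no other generator has $r_n$ in a denominator. So no element of $\sigma_n(G)$ has $r_n$ in a denominator. It follows that $x/r_n\notin G$, and that $(x\pm y)/r_n\notin G$ when $\ell(x)$ and $\ell(y)$ are $E_n$-inequivalent. When they are equivalent, $(x-y)/r_n\in G$ by definition. This proves the second assertion.

Let $p$ be a prime other than the $r_n$. The group $G/H$ is generated by elements of orders $r_n$, so it has no element of order $p$. Hence $x/p\in G$ would imply $x/p\in H$, contrary to Theorem~\ref{thm:base}(2). So every $\pm x$ is indivisible.

Conversely, let $g\in G$ be indivisible; in particular $g\neq0$. Suppose that $g$ has at least two nonzero coefficients. Choose $m\geq1$ with $mg\in\Z A$. By Theorem~\ref{thm:base}(3), $\Z[1/p]\,mg\subseteq G$ for some prime $p$. Write $m=p^jm'$ with $p\nmid m'$. Then $m'g\in pG$, so $g\in pG$ by B\'ezout's identity, a contradiction. Hence $g=(a/b)x$ with $x\in A$, $b\geq1$ and $\gcd(a,b)=1$. B\'ezout's identity gives $x/b\in G$, so $b=1$ because $x$ is indivisible. Then $a=\pm1$ because $g$ is indivisible.
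\end{proof}

\subsection{Isomorphisms}

\begin{lemma}\label{lem:iso}
If a permutation $\pi$ of $\N$ carries $E_n$ onto $E'_n$ for every $n$, then $G(E)\cong G(E')$.
\end{lemma}

\begin{proof}
Take $\beta$ from Theorem~\ref{thm:base}(4). It maps $H$ onto $H$. Since $\ell\beta=\pi\ell$, it maps the other generators of $G(E)$ onto those of $G(E')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Given a graph $\Gamma$ on $\N$, take $E_0^\Gamma$ and $E_1^\Gamma$ from Section~\ref{sec:graphs}, and let $E_n^\Gamma$ be equality for $n\geq2$. A copy of $G(E^\Gamma)$ is uniformly computable from $\Gamma$, so we have a Borel map from graphs to torsion-free abelian groups. Isomorphic graphs give isomorphic groups by Lemma~\ref{lem:iso}.

Conversely, Lemma~\ref{lem:decode} and the surjectivity of $\ell$ recover $\Gamma$ from the group. Its vertices are the $\sim_0$-classes of indivisible elements, and two distinct classes are adjacent exactly when they contain $\sim_1$-related elements. Since graphs are Borel complete \cite{FS}, the theorem follows.
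\end{proof}

\section{From a family of sets to a group}\label{sec:sw}

An \emph{enumeration} of a family $\F$ of subsets of $\N$ is a sequence $(S_i)_{i\in\N}$ with $\F=\{S_i:i\in\N\}$. We say that $X$ \emph{enumerates} $\F$ if there is such a sequence that is uniformly $X$-c.e.

\subsection{Coding a family}

In a copy of $G(E)$ we can never be sure that an element is indivisible, but we do eventually find out if it is not. We will therefore read a set off every element, and enlarge that set to $\N$ when the element turns out to be divisible. This does no harm provided $\N$ belongs to the family.

\begin{proposition}\label{prop:family}
Let $\F$ be a countable family of subsets of $\N$ with $\N\in\F$. There is a torsion-free abelian group $G_\F$ such that, for every $X$, the set $X$ computes a copy of $G_\F$ if and only if $X$ enumerates $\F$.
\end{proposition}

\begin{proof}
Take an enumeration $(S_i)$ of $\F$ in which every member occurs infinitely often. Define equivalence relations by
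\[ i\mathrel{E_n}j\iff i=j\ \text{ or }\ n\in S_i\cap S_j, \]
and let $G_\F=G(E)$. Any two such enumerations differ by a permutation of the indices. By Lemma~\ref{lem:iso}, the isomorphism type of $G_\F$ therefore depends only on $\F$.

If $X$ enumerates $\F$, then by repeating sets we can take $(S_i)$ to be uniformly $X$-c.e. The $E_n$ are then uniformly $X$-c.e., so $X$ computes a copy of $G_\F$.

Conversely, let $B$ be an $X$-computable copy of $G_\F$, and fix an isomorphism between them. Let $a\in B$ correspond to some $y\in A$ with $S_{\ell(y)}=\N$. For $b\in B$ put
\[ T_b=\{n: b\sim_n a\ \text{ or }\ b\in pB\text{ for some prime }p\}. \]
These sets are uniformly $X$-c.e. If $b$ is not indivisible, then $T_b=\N\in\F$. Otherwise, by Lemma~\ref{lem:decode}, $b$ corresponds to $\pm x$ for some $x\in A$, and
\[ T_b=\{n:\ell(x)\mathrel{E_n}\ell(y)\}=S_{\ell(x)}. \]
Every $x\in A$ arises in this way and $\ell$ is onto, so $(T_b)_{b\in B}$ is an enumeration of $\F$.
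\end{proof}

\subsection{The family and the verification}

It remains to find a Slaman-Wehner family with $\N$ as a member. The argument is that of Wehner \cite{Wehner}, with the padding introduced in \cite[Section 5.2]{CHT}. As usual, $U\oplus V=\{2n:n\in U\}\cup\{2n+1:n\in V\}$.

\begin{lemma}\label{lem:family}
There is a countable family $\F$ with $\N\in\F$ that is enumerated by exactly the non-computable sets.
\end{lemma}

\begin{proof}
Let $(W_{e,i})_{i\in\N}$, for $e\in\N$, be an effective list of all uniformly c.e.\ sequences of sets. Write $W_{e,i}[s]$ for the part enumerated by stage $s$; we arrange that it is finite, and empty for $i\geq s$. Let $m_e$ be the least $i$ with $2e\notin W_{e,i}$, or $\infty$ if there is none. If $m_e=\infty$, put $\F_e=\{\N\}$. Otherwise put
\[ Y_e=\{n:2n+1\in W_{e,m_e}\},\qquad \F_e=\{F\subseteq\N: F\text{ is finite},\ [0,m_e)\subseteq F,\ F\neq Y_e\}. \]
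In both cases $\F_e$ is nonempty. Define
\[ \F=\{\N\}\cup\{(\N\setminus\{e\})\oplus F: e\in\N,\ F\in\F_e\}. \]

Suppose that $(W_{e,i})_{i\in\N}$ is an enumeration of $\F$. The members of $\F$ omitting $2e$ are the sets $(\N\setminus\{e\})\oplus F$ with $F\in\F_e$. There is at least one, so $m_e<\infty$ and $W_{e,m_e}$ is among them. Then $Y_e\in\F_e$, which is false. So no computable set enumerates $\F$.

Now let $X$ be non-computable. The set $Z=X\oplus(\N\setminus X)$ is infinite and $X$-computable, but not c.e. It suffices to show that $X$ enumerates $\F_e$ uniformly in $e$. Let $m[s]$ be the least $i$ with $2e\notin W_{e,i}[s]$, and let $Y[s]=\{n:2n+1\in W_{e,m[s]}[s]\}$. The numbers $m[s]$ are nondecreasing with limit $m_e$. If $m_e<\infty$, then from some stage on the sets $Y[s]$ form an increasing sequence with union $Y_e$.

For each finite set $F$ and each $t\in\N$, we enumerate a set $U=\bigcup_{s\geq t}U[s]$, starting from $U[t]=F$. To obtain $U[s+1]$ from $U[s]$:
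\begin{enumerate}
\item[(i)] add all numbers below $m[s]$;
\item[(ii)] if $U[s]=Y[s]$, also add the least element of $Z\setminus U[s]$.
\end{enumerate}
This is $X$-effective, uniformly in $e$, $F$ and $t$. We claim that the resulting sets $U$ are exactly the members of $\F_e$. If $m_e=\infty$, then (i) makes every $U$ equal to $\N$. So assume that $m_e<\infty$.

If (ii) applied infinitely often, we would have $U=Y_e$ and $Z\subseteq U\subseteq Z\cup F\cup[0,m_e)$. Then $Z$ would differ finitely from a c.e.\ set, which is impossible. So (ii) applies finitely often, and $U$ is a finite set containing $[0,m_e)$. Also $U\neq Y_e$, since otherwise (ii) would apply at all large stages. Hence $U\in\F_e$.

Finally, let $F\in\F_e$. Since $F\neq Y_e$, there is $t$ such that $Y[s]\neq F$ for all $s\geq t$. Starting from this $F$ and $t$, neither (i) nor (ii) ever adds an element, so $U=F$.
\end{proof}

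\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:family} to the family of Lemma~\ref{lem:family}.
\end{proof}

\section{Open problems}\label{sec:open}

The proof of Proposition~\ref{prop:family} uses the set $\N$ both to read the coding and to absorb the divisible elements. We do not know whether that hypothesis can be dropped.

\begin{question}
Given an arbitrary countable family $\F$, is there a torsion-free abelian group whose copies are computed by exactly the sets that enumerate $\F$?
\end{question}

Our argument also depends on marking every nontrivial linear combination of basis elements, so it says nothing about direct sums of groups of rank one. The following question is related to the problem, mentioned in \cite{CHT}, of finding a Slaman-Wehner family closed under finite differences.

\begin{question}
Can the group in Theorem~\ref{thm:main} be completely decomposable?
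\end{question}

\end{document}
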